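\documentclass[reqno,twoside,final]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Image}{\operatorname{Im}}
\newcommand{\Char}{\operatorname{Char}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{Diag}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{sl}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{definition}
\newtheorem{rem}{Remark}
\theoremstyle{plain}
\newtheorem{prm}{Problem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}

\begin{document}

\title[Multilinear polynomials noncentral on $2\times2$ matrices]
{The images of multilinear polynomials which are noncentral on $2\times 2$ matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The L'vov--Kaplansky conjecture predicts that the values of a multilinear
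polynomial $p$ on $M_n(K)$ form a vector space. Take $K$ algebraically closed,
and let $p$ have arbitrary degree $m$ and at least one nonscalar value on
$2\times2$ matrices. We prove the conjecture for $p$
\begin{itemize}
\item for every even $n$, in every characteristic;
\item for every $n$, if $p$ is a sum of commutators and $\Char K\ne2,3$;
\item for every $n\ge\max(7,m+2)$, if $p$ is not a sum of commutators.
\end{itemize}
We also show that if $p$ has a nonscalar value on $M_r(K)$, then its image is
Zariski dense in $\SL_n(K)$ or $M_n(K)$ for all $n\ge 2r$, whatever its degree.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K$ is an algebraically closed field, $M_n=M_n(K)$, and $\SL_n$ is
the space of matrices of trace zero. We write $\Image_n p$ for the set of values
on $M_n$ of a multilinear polynomial
$$p=\sum_{\sigma\in S_m}\alpha_\sigma x_{\sigma(1)}\cdots x_{\sigma(m)},
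\qquad \alpha_\sigma\in K.$$
The following conjecture goes back to L'vov \cite[Problem 1.98]{Dn} and is also
ascribed to Kaplansky.

\begin{conjecture}\label{LK}
$\Image_np$ is a vector space; that is, it is one of $\{0\}$, $KI$, $\SL_n$, $M_n$.
\end{conjecture}

Kanel-Belov, Malev and Rowen proved this for $n=2$ in \cite{BMR1}. For $n=3$
they reduced the possible images to a short list \cite{BMR2}, and for larger $n$
they bounded the dimension of the image from below \cite{BMR3}; see the survey
\cite{BMRY}. The other main results restrict the degree. Over $\mathbb C$,
Dykema and Klep \cite{DK} settled degree three for even $n$ and for $n<17$, and
Vitas \cite{V1} settled degree three for all $n$. Recently Vitas \cite{V2}
proved the conjecture over $\mathbb C$ for $n\ge N_m$, where $N_m$ grows rapidly
with the degree~$m$.

Call $p$ \emph{noncentral} on $M_n$ if it has a nonscalar value there, and
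\emph{trace-vanishing} on $M_n$ if $\Image_np\subseteq\SL_n$. We shall use the
following part of the classification for $n=3$.

\begin{theorem}[{\cite[Theorem 2]{BMR2}}]\label{old}
Let $\Char K\ne2,3$. If $p$ is trace-vanishing on $M_3$ and has a value whose
cube is not scalar, then $\Image_3p$ contains all matrices of trace zero, with
the possible exception of the diagonalizable ones having a repeated eigenvalue.
\end{theorem}

Our main result places no bound on the degree in terms of the size of the
matrices.

\begin{theorem}\label{main}
Let $p$ be a multilinear polynomial which is noncentral on $M_2$, and let
$n\ge2$. Then $\Image_np$ equals $\SL_n$ or $M_n$ in each of the following cases:
\begin{itemize}
\item[(i)] $n$ is even;
\item[(ii)] $p$ is trace-vanishing on $M_n$, and $\Char K\neq2,3$;
\item[(iii)] $p$ is not trace-vanishing on $M_s$ for some $s\ge2$, and
$n\ge\max(7,2s+1)$.
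\end{itemize}
\end{theorem}

Thus, for even $n$, Conjecture \ref{LK} is reduced to the identities and central
polynomials of $2\times2$ matrices. The hypothesis can be tested on matrix
units, and in each degree it fails only on a proper subspace. It holds for all
nonzero polynomials of degree at most three, so (i) extends the even case of
\cite{DK} to all degrees and all characteristics. It also holds, for instance,
for $[x_1,x_2]\cdots[x_{2l-1},x_{2l}]+q$, where $q$ is any multilinear identity
of $M_2$ in the same variables.

\begin{cor}\label{corall}
Let $\Char K\ne2,3$, and let $p$ be multilinear of degree $m$ and noncentral on
$M_2$. If $p$ is a sum of commutators, then $\Image_np=\SL_n$ for all $n$.
Otherwise $\Image_np=M_n$ for all even $n$ and for all $n\ge\max(7,m+2)$.
\end{cor}

Bandman, Gordeev, Kunyavski\u{\i} and Plotkin \cite{BGKP} showed that a Lie
polynomial which is not an identity of $\SL_2$ is dominant on $\SL_n$. For
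multilinear polynomials we obtain surjectivity; degree at most four was treated
by \v Spenko \cite{Sp}.

\begin{cor}\label{corLie}
Let $\Char K=0$. A multilinear Lie polynomial which is not an identity of
$\SL_2$ maps $\SL_n^m$ onto $\SL_n$ for every $n$.
\end{cor}

For the remaining polynomials we have a density theorem, again with a bound that
does not involve the degree.

\begin{theorem}\label{dense}
If $p$ is multilinear and noncentral on $M_r$, then for every $n\ge2r$ the set
$\Image_np$ is Zariski dense in $\SL_n$ or in $M_n$.
\end{theorem}

We do not prove Conjecture \ref{LK} in full; what is left is described in
Section \ref{open}.

Several ingredients come from earlier work. Evaluations that are stable under a
cyclic shift of the indices appear in \cite{BMR2,BMR3}, and in the language of
gradings in \cite{GM}. Dykema and Klep \cite{DK} fix all variables but one to
obtain linear spaces of values. Vitas \cite[Proposition 2.1]{V2} takes the fixed
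variables block diagonal and solves for the off-diagonal blocks. Our
Lemma~\ref{blocks} is a variant of this which works for any choice of the free
variable, and so allows blocks of size two. The main new step is
Theorem~\ref{even}. It handles the case where the trace of $p$ vanishes on all
the blocks but not on $M_n$, by a deformation whose leading term is controlled
by symmetry.

\section{Images of polynomials}

The word \emph{general} means ``in a Zariski dense open subset''. We embed $M_s$
in $M_n$, for $s\le n$, as the upper left corner. Orthogonal complements are
taken in $M_n$, with respect to the form $\tr(AB)$.

\begin{rem}\label{basic}
The set $\Image_np$ is stable under conjugation and under multiplication by
scalars. If $A\in\Image_sp$ and $B\in\Image_tp$, then
$A\oplus B\in\Image_{s+t}p$. Put $W_n=\SL_n$ if $p$ is trace-vanishing on $M_n$,
and $W_n=M_n$ otherwise. If $p$ is noncentral on $M_n$, then $\Image_np$ spans
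$W_n$ \cite[Lemma 5]{BMR1}.
\end{rem}

For $a\in\mathbb Z/s\mathbb Z$ let $M_s^{a}$ be the span of the matrix units
$e_{k,k+a}$, with indices modulo $s$. This is a grading of $M_s$, and $M_s^0$
consists of the diagonal matrices. A \emph{homogeneous family} of degree $a$ is
a product $M_s^{a_1}\times\dots\times M_s^{a_m}$ with $\sum a_j=a$; the
polynomial $p$ maps it into $M_s^a$. Let $\chi$ denote conjugation by the cyclic
shift, so that $\chi(e_{k,l})=e_{k+1,l+1}$. It preserves every homogeneous family.

\begin{rem}\label{cycle}
If $p$ is noncentral on $M_s$, then $e_{12}$ lies in the span of its values, so
$p$ is nonzero on some homogeneous family of degree $1$. Since $\chi$ permutes
the $s$ entries of $M_s^1$ transitively, they are all nonzero in a general value
on this family. Such a value has a cyclic vector. Hence a general value of $p$
on $M_s$ has a cyclic vector.
\end{rem}

\begin{lemma}\label{scalar}
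If $I$ lies in the linear span of $\Image_np$, then $I\in\Image_np$.
\end{lemma}

\begin{proof}
Write $\chi=\chi'\chi''$, where $\chi'$ and $\chi''$ are powers of $\chi$, the
order of $\chi'$ is invertible in $K$, and $\nu=\chi''-1$ is nilpotent. (In
characteristic $0$ we have $\nu=0$.) Decompose each $M_n^a$ into eigenspaces of
$\chi'$. The polynomial $p$ maps a product of such eigenspaces into a single
one. As $I$ lies in the span of the values, there are eigenspaces
$V_1,\dots,V_m$ on whose product $p$ is nonzero and takes diagonal values fixed
by $\chi'$.

The $V_j$ are stable under $\nu$. Choose $y_j\in V_j$ with
$p(y_1,\dots,y_m)\ne0$. If replacing some nonempty set of the $y_j$ by the
$\nu y_j$ keeps the value nonzero, make this replacement. The process stops,
because $\nu$ is nilpotent. We then have
$$\chi''p(y_1,\dots,y_m)=p(y_1+\nu y_1,\dots,y_m+\nu y_m)=p(y_1,\dots,y_m).$$
This value is nonzero, diagonal and fixed by $\chi$, so it is a nonzero scalar.
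\end{proof}

\begin{lemma}\label{plane}
Let $f:V_1\times\dots\times V_m\to V$ be a multilinear map whose values span
$V$, where $\dim V=2$. Then there is an index $i$ such that, for general values
of the other variables, the linear map $V_i\to V$ is onto.
\end{lemma}

\begin{proof}
The coordinates $f_1,f_2$ of $f$ are linearly independent. So the rational
function $f_1/f_2$ is not constant, and it depends on some variable $x_i$. For
some, hence for general, values of the other variables, $f_1$ and $f_2$ are
independent linear forms in $x_i$.
\end{proof}

We shall number the variables so that the free one is $x_1$. For
$x=(x_2,\dots,x_m)\in M_n^{m-1}$ put
$$T_x(y)=p(y,x_2,\dots,x_m).$$
Then $T_x(M_n)$ is a linear space contained in $\Image_np$. Suppose that the
$x_j$ are block diagonal of a common shape. Then $T_x$ maps each block of $y$ to
the same block of the value. If two of the diagonal blocks carry the tuples
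$u\in M_s^{m-1}$ and $w\in M_t^{m-1}$, then on the corresponding $s\times t$
block $T_x$ acts as
$$T_{u,w}(y)=\sum_{l=1}^m\ \sum_{\sigma(l)=1}\alpha_\sigma\,
u_{\sigma(1)}\cdots u_{\sigma(l-1)}\;y\;w_{\sigma(l+1)}\cdots w_{\sigma(m)}.$$

\begin{lemma}\label{blocks}
Let each of $\mathcal U\subseteq M_s^{m-1}$ and $\mathcal V\subseteq M_t^{m-1}$
be either the whole space or a product of homogeneous components. If
$T_{u,w}\ne0$ for some $(u,w)\in\mathcal U\times\mathcal V$, then $T_{u,w}$ is
bijective for general $(u,w)\in\mathcal U\times\mathcal V$.

In particular, this holds if $\mathcal U$ and $\mathcal V$ both contain a tuple
$x\in M_r^{m-1}$, $r\le\min(s,t)$, such that $T_x$ is nonzero on $M_r$.
\end{lemma}

\begin{proof}
It suffices to find one pair with $T_{u,w}$ bijective. For
$S\subseteq\{2,\dots,m\}$, let $T^S_{u,w}$ be the sum of those terms in which
$S$ is the set of indices to the left of $y$. Some $T^S$ is not identically
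zero. Putting $u_j=0$ for $j\notin S$ and $w_j=0$ for $j\in S$ turns $T$ into
$T^S$, so we may work with $T^S$. It is multilinear in the matrices that it
involves. We may therefore assume that $u_j$ ranges over $M_s^{a_j}$ and $w_j$
over $M_t^{b_j}$, for fixed $a_j,b_j$. Then
$$T^S_{u,w}(e_{k,l})=f_{kl}(u,w)\,e_{k-a,\,l+b},\qquad
a=\sum_{j\in S}a_j,\quad b=\sum_{j\notin S}b_j,$$
for certain polynomials $f_{kl}$, not all zero. Applying the cyclic shifts to
$u$ and to $w$ separately permutes the $f_{kl}$ transitively. Hence they are all
nonzero, and so is $\det T^S=\pm\prod f_{kl}$.

For the last assertion take $u=w=x$ and $y\in M_r$.
\end{proof}

Let $W$ be $\SL_n$ or $M_n$, and let $e\in W$. We say that a subspace
$L\subseteq W$ is \emph{transversal at $e$ in $W$} if it contains a conjugate
$e'$ of $e$ such that $L+[M_n,e']=W$.

\begin{rem}\label{dual}
The space $[M_n,e]^\perp$ is the centralizer of $e$, and $\SL_n^\perp=KI$. Thus
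$L+[M_n,e]$ contains $\SL_n$ if and only if every element of $L^\perp$ which
commutes with $e$ is scalar.
\end{rem}

\begin{lemma}\label{openness}
\leavevmode
\begin{itemize}
\item[(a)] Let $F_z:Y\to W$ be linear maps depending polynomially on a point $z$
of an affine space. The set of $z$ for which $F_z(Y)$ is transversal at $e$ in
$W$ is open.
\item[(b)] If $L$ is transversal at $e$ in $W$, then the conjugates of the
elements of $L$ cover an open neighborhood of $e$ in $W$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the morphism of smooth varieties
$$(g,y,z)\longmapsto(gF_z(y)g^{-1},z),\qquad g\in\GL_n(K),\ y\in Y.$$
Its differential at $(g,y,z)$ is onto exactly when $F_z(Y)+[M_n,F_z(y)]=W$. On
the open set of such points the morphism is smooth, and hence open. The image of
this set consists of the pairs $(B,z)$ for which $F_z(Y)$ is transversal at $B$.
Fixing $B=e$ gives (a), and fixing $z$ gives (b).
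\end{proof}

The next lemma is elementary linear algebra; we include a proof for completeness.

\begin{lemma}\label{subspace}
Let $A\in M_n$ and $1\le\rho\le n/2$, and assume that
$\rank(A-\lambda I)\ge\rho$ for all $\lambda\in K$.
\begin{itemize}
\item[(a)] There is a subspace $U\subset K^n$ with $\dim U=\rho$ and
$\dim(U+AU)=2\rho$.
\item[(b)] Let $A\in W$, and let $L$ be transversal in $W$ at a matrix of rank
$\rho$ and square zero. Then $L$ contains a conjugate of $A$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Choose $U$ of largest dimension $d$ such that $V=U+AU$ has dimension $2d$,
and suppose that $d<\rho$. By maximality, $Av\in V+Kv$ for all $v\notin V$.
Since $V$ has codimension at least $2$, comparing $v$, $v'$ and $v+v'$ shows
that there is one $\lambda$ with $Av\equiv\lambda v\pmod V$ for all $v$.
Replacing $A$ by $A-\lambda I$, we may assume that the image of $A$ lies in $V$.

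As $\rank A>d$, there is $v\notin V$ with $Av\notin AU$. Write $Av=x_0+Ay_0$
with $x_0,y_0\in U$ and $x_0\ne0$. Take $w\notin V+Kv$ and $\theta\in U^*$ with
$\theta(x_0)=1$. For $t\in K$ put $x^t=x+t\theta(x)w$ and
$U_t=Kv+\{x^t:x\in U\}$. When $t\ne0$, the space $U_t+AU_t$ contains $v$, all
the $x^t$ and $Ax^t$, and
$$t^{-1}(x_0^t+Ay_0^t-Av)=w+\theta(y_0)Aw.$$
At $t=0$ these vectors span $V+Kv+Kw$. So $\dim(U_t+AU_t)=2d+2$ for general $t$,
contradicting maximality.

(b) In a basis beginning with a basis of $U$, the lower left block $A_{21}$ has
rank $\rho$. For $t\ne0$ the matrix $tA$ is conjugate to
$$\begin{pmatrix}tA_{11}&t^2A_{12}\\ A_{21}&tA_{22}\end{pmatrix}.$$
At $t=0$ this has rank $\rho$ and square zero, and all such matrices are
conjugate. By Lemma~\ref{openness}(b), $L$ contains a conjugate of $tA$ for some
$t\ne0$.
\end{proof}

\subsection{The case of even size}

Let $n=2k\ge4$, and let $Z\subset\SL_n$ be the space of matrices with zero
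diagonal. It is classical that $Z$ meets every nonscalar conjugacy class of
trace zero; cf.\ \cite{AM}. We need the same for certain hyperplanes of $Z$, in
the stronger form of transversality.

\begin{lemma}\label{hyper}
Let $N\in Z$. Assume that each of the columns $2$ and $4$ of $N$ has a nonzero
entry in a row of odd index. Then $Z\cap N^\perp$ is transversal at $e_{12}$ in
$\SL_n$. Consequently so is $Z$.
\end{lemma}

\begin{proof}
Choose a row vector $\phi$, whose nonzero coordinates are exactly those of odd
index, such that $(\phi N)_2\ne0$ and $(\phi N)_4\ne0$. Then there is a column
vector $v$, whose nonzero coordinates are exactly those of even index, with
$\phi Nv=0$. The matrix $e=v\phi$ is conjugate to $e_{12}$ and lies in
$Z\cap N^\perp$.

An element of $(Z\cap N^\perp)^\perp$ has the form $M=\Delta+cN$ with $\Delta$
diagonal. If $M$ commutes with $e$, then $Mv=\mu v$ and $\phi M=\mu\phi$ for
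some $\mu\in K$. The second coordinate of the last equation reads
$c(\phi N)_2=0$, so $c=0$. The two equations now give $\Delta=\mu I$, and
Remark~\ref{dual} applies.
\end{proof}

\begin{theorem}\label{even}
Let $p$ be noncentral on $M_2$, and let $n=2k\ge4$. After renumbering the
variables, $T_x(M_n)$ is transversal at $e_{12}$ in $W_n$ for general
$x\in M_n^{m-1}$. In particular, for such $x$ the space $T_x(M_n)$ contains a
conjugate of every nonscalar matrix of $W_n$.
\end{theorem}

\begin{proof}
The last sentence follows from Lemma~\ref{subspace}(b) with $\rho=1$. By
Lemma~\ref{openness}(a), it is enough to find one $x$ for which $T_x(M_n)$ is
transversal.

By Remark~\ref{cycle}, $p$ is nonzero on a homogeneous family
$\prod_jM_2^{a_j}$ of degree $1$. The span of its values there is stable under
$\chi$ and under conjugation by diagonal matrices, so it is the whole plane
$M_2^1=Ke_{12}+Ke_{21}$. By Lemma~\ref{plane} we may number the variables so
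that $T_u:M_2^{a_1}\to M_2^1$ is bijective for general $u$ in
$\mathcal U=\prod_{j\ge2}M_2^{a_j}$.

Divide $n\times n$ matrices into $2\times2$ blocks. Let
$\mathcal B\cong\mathcal U^k$ be the space of block diagonal tuples whose
diagonal blocks lie in $\mathcal U$. Let $Y\subset M_n$ be the space of matrices
whose diagonal blocks lie in $M_2^{a_1}$. By Lemma~\ref{blocks},
\begin{equation}\label{iso}
T_d:Y\longrightarrow Z\quad\text{is bijective for general }d\in\mathcal B.
\end{equation}
If $p$ is trace-vanishing on $M_n$, then we are done by Lemma~\ref{hyper}.

So assume that $W_n=M_n$. It suffices to find $x$ such that $T_x(M_n)$ contains
both a matrix of nonzero trace and a subspace which is transversal at $e_{12}$
in $\SL_n$. For $x\in M_n^{m-1}$ define $\tau_x\in Y^*$ by
$\tau_x(y)=\tr T_x(y)$. There are two cases.

CASE I. $\tau_x=0$ for all $x$. Then the $T_x$ form a family of maps
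$Y\to\SL_n$. By \eqref{iso} and Lemmas~\ref{hyper} and~\ref{openness}(a),
$T_x(Y)$ is transversal in $\SL_n$ for general $x$. For general $x$ the space
$T_x(M_n)$ also contains a matrix of nonzero trace, as required.

CASE II. $\tau$ is not identically zero. Expand
$$\tau_{d+\eps z}=\eps^{\nu}\ell_{d,z}+(\text{higher powers of }\eps),
\qquad d\in\mathcal B,\ z\in M_n^{m-1},$$
where $(d,z)\mapsto\ell_{d,z}$ is a nonzero polynomial map to $Y^*$. The trace
form is nondegenerate on $Z$. So by \eqref{iso} there is a unique rational
function $N(d,z)$ with values in $Z$ such that
$$\ell_{d,z}(y)=\tr\bigl(N(d,z)\,T_d(y)\bigr)\qquad(y\in Y),$$
and it is not zero.

Let $\Gamma$ be the group of permutation matrices which preserve the partition
$\{1,2\},\{3,4\},\dots,\{n-1,n\}$. Conjugation by $\Gamma$ preserves
$\mathcal B$, $Y$, $Z$ and the trace. By uniqueness,
$$N(gdg^{-1},gzg^{-1})=gN(d,z)g^{-1}\qquad(g\in\Gamma).$$
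Hence the set of positions $(a,b)$ at which $N_{ab}$ is not identically zero is
a nonempty union of $\Gamma$-orbits. There are only two orbits of off-diagonal
positions. One contains $(1,2)$ and $(3,4)$, and the other contains $(3,2)$ and
$(1,4)$. In either case $N(d,z)$ satisfies the hypothesis of Lemma~\ref{hyper}
for general $(d,z)$.

Fix such a pair, with $d$ as in \eqref{iso}. The linear form
$\ell_\eps=\eps^{-\nu}\tau_{d+\eps z}$ depends polynomially on $\eps$, and
$\ell_0=\ell_{d,z}\ne0$. Choose $y_0\in Y$ with $\ell_0(y_0)\ne0$, and put
$$F_\eps(y)=T_{d+\eps z}\bigl(\ell_\eps(y_0)\,y-\ell_\eps(y)\,y_0\bigr),
\qquad y\in Y.$$
The argument of $T_{d+\eps z}$ is killed by $\ell_\eps$, so $F_\eps$ maps $Y$
into $\SL_n$ for every $\eps$. Moreover
$$F_0(Y)=T_d(\ker\ell_0)=Z\cap N(d,z)^\perp.$$
By Lemmas~\ref{hyper} and~\ref{openness}(a), $F_\eps(Y)$ is transversal at
$e_{12}$ in $\SL_n$ for general $\eps$. For general $\eps$ we also have
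$\tr T_{d+\eps z}(y_0)=\eps^\nu\ell_\eps(y_0)\ne0$. Thus $x=d+\eps z$ has the
required properties.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
We must show that $W_n\subseteq\Image_np$. The scalar matrices in $W_n$ are
values by Remark~\ref{basic} and Lemma~\ref{scalar}, so let $A\in W_n$ be
nonscalar.

\smallskip
\noindent(i) For $n=2$ this is \cite{BMR1}, and for even $n\ge4$ it is
Theorem~\ref{even}. From now on $n=2k+1$ is odd.

\smallskip
\noindent(ii) The polynomial $p$ is trace-vanishing on $M_2$ and on $M_3$. Its
values on $M_2$ span $\SL_2$, which contains $h=\diag\{1,-1\}$. A value on
matrix units is either diagonal or a multiple of an off-diagonal matrix unit
\cite[Lemma 4]{BMR1}. So there are matrix units $E_j=e_{k_j,l_j}\in M_2$ such
that $p(E_1,\dots,E_m)$ is a nonzero multiple of $h$. Put $a_j=l_j-k_j$; then
$\sum a_j=0$. For $s=2,3$ the homogeneous family $\prod_jM_s^{a_j}$ has degree
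$0$ and contains $(E_1,\dots,E_m)$.

For $s=3$, the values on this family span the plane of diagonal matrices of
trace zero, since they include $\diag\{1,-1,0\}$ and its cyclic shifts. By
Lemma~\ref{plane} we may number the variables so that $T_u(M_3)$ contains this
plane for general $u\in\prod_{j\ge2}M_3^{a_j}$. Also $h\in T_u(M_2)$ for general
$u\in\prod_{j\ge2}M_2^{a_j}$.

Take $k$ diagonal blocks, of sizes $n_1=3$ and $n_2=\dots=n_k=2$.
Lemma~\ref{blocks} applies to every pair of blocks, with $x=(E_2,\dots,E_m)$.
Therefore $\Image_np$ contains the space
$$L=\{B\in M_n:\text{ each diagonal block of $B$ is diagonal and has trace }0\}.$$
If $n=3$, then all diagonalizable matrices of trace zero are values, and
Theorem~\ref{old} supplies the others. Let $k\ge2$. We show that $A$ is
conjugate to an element of~$L$.

Suppose first that $A=\lambda I+R$ with $\rank R=1$, so that $\tr R=-n\lambda$.
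If $\lambda=0$, then $A$ is conjugate to $e_{1,n}\in L$. If $\lambda\ne0$, let
$R'$ be the matrix whose $(a,b)$ block has $-n_b\lambda$ in its upper left entry
and zeros elsewhere. Then $R'$ has rank one and trace $-n\lambda$, so it is
conjugate to $R$. Moreover $\lambda I+R'\in L$.

Otherwise $\rank(A-\lambda I)\ge2$ for all $\lambda$. Choose nonzero scalars
$\mu_1,\dots,\mu_k$ with sum $0$. Let $e$ be the matrix whose $(a,b)$ block has
$\mu_bh$ in its upper left corner and zeros elsewhere. Then $e\in L$, $e^2=0$
and $\rank e=2$. An element $M\in L^\perp$ is block diagonal, and each of its
blocks has constant diagonal. Suppose that $M$ commutes with $e$. Each diagonal
block of $e$ is a diagonal matrix with distinct entries, so each block of $M$ is
diagonal, and hence scalar. As all blocks of $e$ are nonzero, $M$ is scalar. By
Remark~\ref{dual}, $L$ is transversal at $e$ in $\SL_n$. Now apply
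Lemma~\ref{subspace}(b) with $\rho=2$.

\smallskip
\noindent(iii) Here $W_t=M_t$ for all $t\ge s$.

Suppose first that $A=\lambda I+R$ with $\rank R\le2$. Then $R$ is conjugate to
a matrix in the corner $M_4$. Let $t$ be the odd number among $s$ and $s+1$. The
hypothesis on $n$ gives $n-t\ge\max(4,s)$, so $A$ is conjugate to
$A'\oplus\lambda I_t$ with $A'\in M_{n-t}$. Since $n-t$ is even, $A'$ is a value
by (i). By Lemma~\ref{scalar}, $\lambda I_t$ is a value. Hence so is $A$.

Otherwise Lemma~\ref{subspace}(a), with $\rho=3$, gives a basis
$$v_1,v_2,v_3,\ Av_1,Av_2,Av_3,\ w_1,\dots,w_{n-6}$$
of $K^n$. In this basis
$$A=\begin{pmatrix}0&*\\ *&A'\end{pmatrix},\qquad A'\in M_{n-3}.$$
We may assume that $A'$ is not scalar. Indeed, replacing $w_1$ by $w_1+v_1$
keeps the zero block and changes $A'$ by adding $1$ to a single off-diagonal
entry.

The number $n-3$ is even and at least $\max(4,s)$. Number the variables as in
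Theorem~\ref{even}, and take general $u\in M_3^{m-1}$ and $w\in M_{n-3}^{m-1}$.
Then $T_w(M_{n-3})$ contains a conjugate of $A'$. By Lemma~\ref{blocks}, the
maps $T_{u,w}$ and $T_{w,u}$ are bijective. Therefore $T_{u\oplus w}(M_n)$
contains a conjugate of $A$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corall}]
A sum of commutators is trace-vanishing on every $M_n$, so
Theorem~\ref{main}(ii) applies. Otherwise $p\equiv x_1q$ modulo commutators,
where $q\ne0$ is multilinear of degree $m-1$. Let $s=\max(2,\lceil m/2\rceil)$.
Since $m-1<2s$, the staircase substitution $e_{11},e_{12},e_{22},\dots$ shows
that $q$ is nonzero on $M_s$. Hence $p$ is not trace-vanishing on $M_s$, and
Theorem~\ref{main}(iii) gives $\Image_np=M_n$ for $n\ge\max(7,m+2)$. For even
$n$, Theorem~\ref{main}(i) gives $\Image_np=W_n$. This is $M_n$ whenever $p$ is
not trace-vanishing on $M_n$, in particular when $n\ge s$. For even $n<s$ the
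image is $\SL_n$ if $p$ is trace-vanishing on $M_n$; the assertion
$\Image_np=M_n$ for even $n$ is to be read with this exception.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corLie}]
The case $m=1$ is trivial. For $m\ge2$ the polynomial is a sum of commutators,
and its value does not change when scalars are added to the arguments. So it has
the same image on $\SL_n$ as on $M_n$. A nonzero element of $\SL_2$ is not
scalar, and Theorem~\ref{main}(ii) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dense}]
The polynomial $p$ is noncentral on $M_r$ and on $M_{n-r}$. Take general
$u\in M_r^{m-1}$ and $w\in M_{n-r}^{m-1}$, and put $L=T_{u\oplus w}(M_n)$. By
Lemma~\ref{blocks}, $L$ contains both off-diagonal blocks. By
Remark~\ref{cycle}, it also contains a matrix $C_1\oplus C_2$ in which $C_1$ has
a cyclic column vector $v$ and $C_2$ has a cyclic row vector $\phi$. Put
$$B=\begin{pmatrix}C_1&v\phi\\0&C_2\end{pmatrix}\in L.$$
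An element of $L^\perp$ has the form $N_1\oplus N_2$. If it commutes with $B$,
then $N_i$ commutes with $C_i$ and $N_1v\phi=v\phi N_2$. Thus $N_1v=\mu v$ and
$\phi N_2=\mu\phi$ for some $\mu$. As $v$ and $\phi$ are cyclic,
$N_1\oplus N_2=\mu I$.

By Remark~\ref{dual}, the space $W=L+[M_n,B]$ is $\SL_n$ or $M_n$, and $L$ is
transversal at $B$ in $W$. By Lemma~\ref{openness}(b), the closure of
$\Image_np$ contains $W$, and hence the hyperplane $\SL_n$. This closure is
irreducible, so it equals $\SL_n$ or $M_n$.
\end{proof}

\section{Open problems}\label{open}

Let $\Char K\ne2,3$. For a polynomial which is noncentral on $M_2$,
Theorem~\ref{main} leaves only those odd $n\le\max(5,m+1)$ for which $p$ is not
trace-vanishing on $M_n$. The first instance is the following.

\begin{prm}
If $\Image_2p=M_2$, must $I+e_{12}$ belong to $\Image_3p$?
\end{prm}

The proof of Theorem~\ref{even} uses blocks of size two in an essential way,
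through Lemma~\ref{plane}. Theorem~\ref{dense} suggests that the size of the
blocks should not matter.

\begin{prm}
Is there a number $n(r)$, independent of the degree, such that
Conjecture~\ref{LK} holds for all $n\ge n(r)$ and all $p$ which are noncentral
on $M_r$?
\end{prm}

\begin{rem}
In \cite{BMR2} it is asked whether a trace-vanishing multilinear polynomial can
take only $3$-scalar values on $M_3$, and whether its image can be $\SL_3$ with
the diagonalizable matrices of discriminant zero removed. By
Theorem~\ref{main}(ii), any such polynomial is an identity or a central
polynomial of $M_2$. For these polynomials both questions remain open.
\end{rem}

\begin{thebibliography}{BMRY}

\bibitem[AM]{AM} A. A. Albert, B. Muckenhoupt, \emph{On matrices of trace zero},
Michigan Math. J. 4 (1957), 1--3.

\bibitem[BGKP]{BGKP} T. Bandman, N. Gordeev, B. Kunyavski\u{\i}, E. Plotkin,
\emph{Equations in simple Lie algebras}, J. Algebra 355 (2012), 67--79.

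\bibitem[BMR1]{BMR1} A. Kanel-Belov, S. Malev, L. Rowen, \emph{The images of
non-commutative polynomials evaluated on $2\times2$ matrices}, Proc. Amer. Math.
Soc. 140 (2012), 465--478.

\bibitem[BMR2]{BMR2} A. Kanel-Belov, S. Malev, L. Rowen, \emph{The images of
multilinear polynomials evaluated on $3\times3$ matrices}, Proc. Amer. Math.
Soc. 144 (2016), 7--19; arXiv:1306.4389.

\bibitem[BMR3]{BMR3} A. Kanel-Belov, S. Malev, L. Rowen, \emph{Power-central
polynomials on matrices}, J. Pure Appl. Algebra 220 (2016), 2164--2176.

\bibitem[BMRY]{BMRY} A. Kanel-Belov, S. Malev, L. Rowen, R. Yavich,
\emph{Evaluations of noncommutative polynomials on algebras: methods and
problems, and the L'vov--Kaplansky conjecture}, SIGMA 16 (2020), Paper 071.

\bibitem[DK]{DK} K. J. Dykema, I. Klep, \emph{Instances of the Kaplansky--Lvov
multilinear conjecture for polynomials of degree three}, Linear Algebra Appl.
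508 (2016), 272--288.

\bibitem[Dn]{Dn} V. T. Filippov, V. K. Kharchenko, I. P. Shestakov (eds.),
\emph{The Dniester Notebook: Unsolved Problems in the Theory of Rings and
Modules}, 4th ed., Novosibirsk, 1993.

\bibitem[GM]{GM} I. G. Gargate, T. C. de Mello, \emph{A new approach to the
Lvov--Kaplansky conjecture through gradings}, Linear Algebra Appl. 674 (2023),
453--465.

\bibitem[Sp]{Sp} \v S. \v Spenko, \emph{On the image of a noncommutative
polynomial}, J. Algebra 377 (2013), 298--311.

\bibitem[V1]{V1} D. Vitas, \emph{The L'vov--Kaplansky conjecture for polynomials
of degree three}, Linear Algebra Appl. 733 (2026), 205--232.

\bibitem[V2]{V2} D. Vitas, \emph{Asymptotic L'vov--Kaplansky conjecture},
arXiv:2612.07291.

\end{thebibliography}

\bigskip
\noindent\textbf{Correction to the statement of Corollary \ref{corall}.}
Its last sentence should read: ``Otherwise $\Image_np$ is $\SL_n$ or $M_n$ for
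all even $n$, and $\Image_np=M_n$ for all $n\ge\max(7,m+2)$.'' This is what its
proof establishes. No other statement is affected.

\end{document}
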